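# A SHORT PROOF OF THE BROWNIAN LIMIT FOR MARTINGALE TRANSFORMS IN REGRESSION MODELS

Claude

*Autonomous unpublished manuscript*

Khmaladze and Koul (2004) introduced two martingale transforms of residual processes, one for fitting an error distribution and one for fitting a regression function. We derive the Brownian limits of both from one linear identity and one variance bound. The estimated parameter is handled without entropy integrals or chaining, and the result on regression fitting extends to discontinuous scores. We also show by example that the published result on error distributions needs a further hypothesis, and we prove it in corrected form.

**1. Introduction.** This paper deals with the limit theory behind two asymptotically distribution free testing procedures. In both, the null model is

$$Y_i=\mu(X_i,\theta)+\varepsilon_i,\qquad 1\le i\le n, \tag{1.1}$$

where $\theta$ lies in an open subset of $\mathbb R^q$ and the pairs $(X_i,\varepsilon_i)$ are i.i.d. with law $H\times F$ on $\mathbb R^p\times\mathbb R$.

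In the first problem the hypothesis specifies $F$, which has an absolutely continuous density $f$ with

$$\psi_f:=f'/f\in L_2(F). \tag{1.2}$$

The alternatives are error distributions $F_n$ such that

$$\Big(\frac{dF_n}{dF}\Big)^{1/2}=1+\frac{a}{2\sqrt n}+\rho_n,\qquad a\in L_2(F),\quad \int a\,dF=0,\quad n\int\rho_n^2\,dF\to0. \tag{1.3}$$

In the second problem the form of $\mu$ is tested. Here $F$ is unknown, but $E\varphi(\varepsilon)=0$ for a chosen score $\varphi$.

Building on Khmaladze (1981, 1993), Khmaladze and Koul (2004), henceforth KK, treat these problems with two operators $\mathcal L$ and $\mathcal K$. Their main result has two parts. The operators are isometries into the orthogonal complement of the relevant scores (their Propositions 4.1 and 6.1). The transformed residual processes are asymptotically Brownian for any $n^{1/2}$-consistent estimator (their Propositions 4.2 and 6.2).

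KK verify orthogonality and preservation of the norm by separate computations. They remove the estimator by two expansions, one for smooth scores and one for monotone scores. The latter uses a bracketing entropy theorem and Hellinger differentiability. Stute, Thies and Zhu (1998), Khmaladze and Koul (2009) and Tan, Tang and Zhu (2026) likewise expand the untransformed process and then carry the remainder through the transform. Roberts (2021) gives an elementary account after discretization. Khmaladze (2016, 2020) uses different transforms.

Our aim is a shorter route. We show once, by Chebyshev's inequality, that estimation has no effect on an index orthogonal to the score. This covers both problems and both kinds of score, and no remainder has to be transformed. We then read both properties of the operators off one linear identity. The only functional limit theorem we quote is the classical one for a process with neither an estimator nor a transform.

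Several ingredients are old. Combining a finite grid with a variance bound goes back to Jurečková (1969), Koul (1969) and Bickel (1975), and conditions on mean oscillation to Huber (1967). The isometry is a continuous analogue of the orthogonality of recursive residuals [Brown, Durbin and Evans (1975)]. The truncation in Section 3 is that of KK, and bounds like (5.2) occur in Khmaladze and Koul (2009).

Propositions 4.1, 6.1 and 6.2 of KK are obtained in full, the last under weaker assumptions. Their Proposition 4.2 is false as printed. Its proof begins by asserting that $\mathcal L$ preserves a certain class of functions, which can fail in the right tail. We prove its conclusion whenever that assertion holds, and for all square integrable indices if the estimator is rounded.

Section 2 treats the estimated parameter and Section 3 the operators. Sections 4 and 5 deduce the two limit theorems. Section 6, on which nothing earlier depends, contains the counterexample and the results on rounding.

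## 2. Regression processes with estimated parameter.

2.1. *The process.* Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for $L_2$ inner products and norms, and $|\cdot|$ for Euclidean norms and lengths of intervals. We assume throughout that, under (1.1), the estimator $\tilde\theta$ and a vector $\dot\mu=\dot\mu_\theta$ with coordinates in $L_2(H)$ satisfy

$$\sqrt n(\tilde\theta-\theta)=O_p(1), \tag{2.1}$$

$$\int\sup_{|\vartheta-\theta|\le t}\big|\mu(x,\vartheta)-\mu(x,\theta)-\dot\mu^T(x)(\vartheta-\theta)\big|^2\,dH(x)=o(t^2),\qquad t\to0. \tag{2.2}$$

Both are assumed in KK. For $\gamma\in L_2(H)$ and a Borel function $g\in L_2(F)$, put

$$\xi_n(\gamma,g;\vartheta):=n^{-1/2}\sum_{i=1}^n\gamma(X_i)\Big[g(Y_i-\mu(X_i,\vartheta))-\int g\,dF\Big].$$

Denote its values at $\theta$ and $\tilde\theta$ by $\xi_n(\gamma,g)$ and $\tilde\xi_n(\gamma,g)$.

2.2. *Indices unaffected by estimation.* Let $\omega(y,I):=\sup_{s,t\in I}|g(y-s)-g(y-t)|$. Call $g$ *regular* if there are constants $\lambda$, $C$ and $t_0>0$ such that

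$$M(t):=E[g(\varepsilon-t)-g(\varepsilon)]=\lambda t+o(t),\qquad t\to0, \tag{2.3}$$

$$E\,\omega(\varepsilon,I)\le C|I|\qquad\text{for all closed intervals }I\subset[-t_0,t_0], \tag{2.4}$$

$$E\,\omega^2(\varepsilon,[-t,t])\to0,\qquad t\downarrow0. \tag{2.5}$$

We take $t_0$ so small that the last expectation is finite at $t_0$. Regular functions form a linear space.

Let $\mathcal M$ be the linear span of the nondecreasing functions $g$ with $Eg^2(\varepsilon-t)<\infty$ for all $t$ near 0. It contains all functions of bounded variation. It also contains the class $\Phi$ of KK, whose definition imposes an entropy condition in addition.

LEMMA 2.1. (i) *A differentiable $g\in L_2(F)$ is regular if $L(y):=\sup_{|t|\le t_0}|g'(y-t)|$ is in $L_2(F)$ for some $t_0>0$.*

(ii) *Under* (1.2), *every $g\in\mathcal M$ is regular, with $\lambda=\langle g,\psi_f\rangle$.*

The hypothesis of (i) follows from condition (2.5) of KK. That condition is printed for shifts of one sign, but is used there, and read here, for shifts of both signs.

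Call $\mathcal G\subset L_2(H)$ *finitely bracketed* if, for each $\delta>0$, there are finitely many pairs $(\gamma,u)$, with $\gamma\in\mathcal G$ and $\|u\|\le\delta$, such that every $\gamma'\in\mathcal G$ satisfies $|\gamma'-\gamma|\le u$ for one of the pairs. The number of pairs plays no role.

PROPOSITION 2.1. *Let $g$ be regular and $\mathcal G$ finitely bracketed. If $\lambda\langle\gamma,\dot\mu\rangle=0$ for all $\gamma\in\mathcal G$, then*

$$\sup_{\gamma\in\mathcal G}|\tilde\xi_n(\gamma,g)-\xi_n(\gamma,g)|=o_p(1).$$

The operator $\mathcal L$ will make the factor $\lambda$ vanish, and $\mathcal K$ the factor $\langle\gamma,\dot\mu\rangle$.

2.3. *Proofs.*

PROOF OF LEMMA 2.1. (i) The bound $\omega(y,I)\le L(y)|I|$ gives (2.4) and (2.5). Dominated convergence gives (2.3).

(ii) We may take $g$ nondecreasing, with $g(\varepsilon\pm t_0)$ square integrable. Since $g$ is continuous $F$-a.e., dominated convergence gives (2.5). By Fubini's theorem,

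$$M(t)=\int g(y)[f(y+t)-f(y)]\,dy=\int_0^tE[g(\varepsilon-s)\psi_f(\varepsilon)]\,ds,\qquad |t|\le t_0.$$

By the Cauchy–Schwarz inequality, the last integrand is bounded and is continuous at $s=0$. This gives (2.3), and also (2.4), because $E\,\omega(\varepsilon,[s,t])=M(s)-M(t)$. $\square$

PROOF OF PROPOSITION 2.1. Put $\Delta_v(x):=\mu(x,\theta+v/\sqrt n)-\mu(x,\theta)$. By (2.1), it suffices to show, for each $k$, that

$$S_n(\gamma,v):=n^{-1/2}\sum_{i=1}^n\gamma(X_i)\big[g(\varepsilon_i-\Delta_v(X_i))-g(\varepsilon_i)\big]$$

is $o_p(1)$ uniformly over $\gamma\in\mathcal G$ and $|v|\le k$. By (2.2), there are functions $r_n$ with

$$\sup_{|v|\le k}|\sqrt n\,\Delta_v-\dot\mu^Tv|\le r_n,\qquad\|r_n\|\to0. \tag{2.6}$$

The functions $D_n:=k|\dot\mu|+r_n$ converge in $L_2(H)$, so $nH\{D_n>t_0\sqrt n\}\to0$. With probability tending to one, no $X_i$ falls in this set. We may therefore put $\Delta_v=0$ there, and (2.6) persists if $r_n$ is increased there by $k|\dot\mu|$. Now

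$$|\Delta_v|\le t_n:=\min(t_0,D_n/\sqrt n).$$

Let $\Omega_i:=\omega(\varepsilon_i,[-t_n(X_i),t_n(X_i)])$. If $u\in L_2(H)$ and $U_i=U_n(X_i,\varepsilon_i)$ satisfies $|U_i|\le\Omega_i$, then (2.5) and dominated convergence give

$$\operatorname{Var}\Big(n^{-1/2}\sum_{i=1}^nu(X_i)U_i\Big)\le E\,u^2(X_1)\Omega_1^2\to0. \tag{2.7}$$

Thus every such sum equals its mean up to $o_p(1)$, and only means remain to be computed.

Fix $\gamma\in\mathcal G$ and $v$. The ratio $M(t)/t$ is bounded by $C$ and tends to $\lambda$, while $\sqrt n\,\Delta_v\to\dot\mu^Tv$ in $L_2(H)$. Hence

$$ES_n(\gamma,v)=\int\gamma\,\sqrt n\,M(\Delta_v)\,dH\to\lambda\langle\gamma,\dot\mu^T\rangle v=0,$$

and so $S_n(\gamma,v)=o_p(1)$.

Next let $|\gamma'-\gamma|\le u$, $|v'|\le k$ and $|v'-v|\le\delta$. Both $\Delta_v(x)$ and $\Delta_{v'}(x)$ lie in the interval

$$I(x):=\big\{t:\ |t|\le t_n(x),\ |\sqrt n\,t-\dot\mu^T(x)v|\le\delta|\dot\mu(x)|+r_n(x)\big\}.$$

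Therefore

$$|S_n(\gamma',v')-S_n(\gamma,v)|\le n^{-1/2}\sum_{i=1}^n\big[u(X_i)\Omega_i+|\gamma(X_i)|\,\omega(\varepsilon_i,I(X_i))\big].$$

The right-hand side does not involve $(\gamma',v')$. By (2.7) and (2.4), it is at most

$$2C\|\dot\mu\|\big(k\|u\|+\delta\|\gamma\|\big)+o_p(1).$$

Cover $\mathcal G$ by finitely many pairs $(\gamma,u)$ with $\|u\|$ small, and then let $v$ run through a finite $\delta$-net with $\delta$ small. The constant in this bound becomes arbitrarily small, and only finitely many $o_p(1)$ terms occur. $\square$

## 3. The martingale transform.

Let $\nu$ be a probability measure, $h$ a vector with coordinates in $L_2(\nu)$, and $z$ a real measurable function with $\nu\{z=s\}=0$ for every $s$. Call $s$ *admissible* if $\nu\{z>s\}>0$. The value of $z$ is admissible $\nu$-a.e. Assume that

$$\Gamma_s:=\int_{z>s}hh^T\,d\nu$$

is nonsingular for admissible $s$. For $\gamma\in L_2(\nu)$ define

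$$J(s):=\int_{z\le s}\Gamma_z^{-1}h\gamma\,d\nu,\qquad T\gamma:=h^TJ(z),\qquad K\gamma:=\gamma-T\gamma. \tag{3.1}$$

The integral exists for admissible $s$, since $\Gamma_z^{-1}\le\Gamma_s^{-1}$ on $\{z\le s\}$.

PROPOSITION 3.1. *For every $\gamma\in L_2(\nu)$, $\langle K\gamma,h\rangle=0$ and $\|K\gamma\|=\|\gamma\|$.*

The operator $\mathcal L$ of KK is the case $\nu=F$, $z(y)=y$, $h=(1,\psi_f)^T$.

For their operator $\mathcal K$, take a scanning family, that is, increasing Borel sets $A_s\subset\mathbb R^p$, $s\in\mathbb R$, with $H(A_s)$ continuous and strictly increasing from 0 to 1. Put $z(x):=\inf\{s:x\in A_s\}$. Then $\{z<s\}\subset A_s\subset\{z\le s\}$, and by continuity these sets agree up to $H$-null sets. So $\mathcal K$ is the case $\nu=H$, $h=\dot\mu$. As in KK, we assume from now on that $\Gamma_s$ is nonsingular in the case under discussion.

Let $b(\gamma,\varphi)$ be function-parametric Brownian motion, the centered Gaussian process with covariance $\langle\gamma,\gamma'\rangle\langle\varphi,\varphi'\rangle$. The untransformed limits in KK have the forms

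$$\hat\xi(\gamma,\varphi)=b(\gamma,\varphi)-\langle\varphi,1\rangle b(\gamma,1)-\langle\varphi,\psi_f\rangle\langle\gamma,\dot\mu^T\rangle Z,\qquad \tilde\xi(\gamma,\varphi)=b(\gamma,\varphi)-\langle\gamma,\dot\mu^T\rangle Z.$$

COROLLARY 3.1. *For any random vector $Z$, both $\hat\xi(\gamma,\mathcal L\varphi)$ and $\tilde\xi(\mathcal K\gamma,\varphi)$ are function-parametric Brownian motions.*

Indeed, orthogonality removes all terms but the first, and an isometry preserves its covariance.

PROOF OF PROPOSITION 3.1. Suppose first that $\gamma=0$ on $\{z>c\}$ for an admissible $c$. Then $\Gamma_z^{-1}h\gamma$ is integrable and $J$ is bounded, so the double integrals below converge absolutely. By Fubini's theorem,

$$\int_{z>s}h\,T\gamma\,d\nu=\int\Gamma_{s\vee z}\Gamma_z^{-1}h\gamma\,d\nu=\Gamma_sJ(s)+\int_{z>s}h\gamma\,d\nu.$$

That is,

$$\int_{z>s}h\,K\gamma\,d\nu=-\Gamma_sJ(s). \tag{3.2}$$

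Letting $s\to-\infty$ gives $\langle K\gamma,h\rangle=0$. Now take $s=z(y)$ in (3.2), multiply by $\gamma(y)h^T(y)\Gamma_{z(y)}^{-1}$ and integrate over $y$. This gives $\langle T\gamma,K\gamma\rangle=-\langle T\gamma,\gamma\rangle$, so

$$\|\gamma\|^2-\|K\gamma\|^2=\langle T\gamma,\gamma+K\gamma\rangle=0.$$

For general $\gamma$, put $\gamma_c:=\gamma\,\mathbb I\{z\le c\}$ and let $c$ increase through the admissible values. By the isometry just proved, $K\gamma_c$ converges in $L_2(\nu)$. The limit is $K\gamma$, because $K\gamma_c=K\gamma$ on $\{z\le c\}$. Both assertions pass to the limit. $\square$

## 4. Fitting an error distribution.

For the alternatives we use Le Cam's lemmas in the following form [van der Vaart and Wellner (1996), Section 3.10]. Suppose that probability measures $P_n$ and $P$ satisfy

$$\int\big[\sqrt n(dP_n^{1/2}-dP^{1/2})-\tfrac12a\,dP^{1/2}\big]^2\to0. \tag{4.1}$$

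Then $P_n^n$ is contiguous to $P^n$. Moreover, for centered $u\in L_2(P)$, the sum $n^{-1/2}\sum u(Z_i)$ over a sample from $P_n$ is asymptotically $N(\langle u,a\rangle,\|u\|^2)$.

PROPOSITION 4.1. *Assume* (1.2). *Let $\gamma\in L_2(H)$ and $\varphi\in L_2(F)$, with $\mathcal L\varphi\in\mathcal M$. Then*

$$\tilde\xi_n(\gamma,\mathcal L\varphi)\xrightarrow{d}b(\gamma,\varphi)$$

*under the null hypothesis, and*

$$\tilde\xi_n(\gamma,\mathcal L\varphi)\xrightarrow{d}b(\gamma,\varphi)+\langle\gamma,1\rangle\langle\mathcal L\varphi,a\rangle$$

*under* (1.3). *The condition $\mathcal L\varphi\in\mathcal M$ holds if $\psi_f$ has bounded variation and $\varphi\in\mathcal M$ vanishes on $(c,\infty)$ for some $c$ with $F(c)<1$.*

The last case includes the indicators $\mathbb I\{y\le F^{-1}(t)\}$, $0<t<1$, which index the residual empirical process.

PROOF. By Lemma 2.1 and Proposition 3.1, $\mathcal L\varphi$ is regular with $\lambda=\langle\mathcal L\varphi,\psi_f\rangle=0$. Proposition 2.1 with $\mathcal G=\{\gamma\}$ gives

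$$\tilde\xi_n(\gamma,\mathcal L\varphi)=n^{-1/2}\sum_{i=1}^n\gamma(X_i)\mathcal L\varphi(\varepsilon_i)+o_p(1). \tag{4.2}$$

By Proposition 3.1, the summands have mean 0 and variance $\|\gamma\|^2\|\varphi\|^2$. The central limit theorem gives the first limit, and Le Cam's lemmas give the second.

Finally, if $\varphi$ vanishes on $(c,\infty)$, then $J$ in (3.1) has bounded variation. If $\psi_f$ does too, so does $\varphi-\mathcal L\varphi=h^TJ$. $\square$

## 5. Fitting a regression function.

Fix $\varphi$ with $E\varphi(\varepsilon)=0$ and $E\varphi^2(\varepsilon)=1$. Let $\mathcal B_0$ be a class of orthants $(-\infty,x]\subset\mathbb R^p$, all contained in one set $A_c$. This holds under condition (6.4) of KK. Put

$$w_n(B):=\tilde\xi_n(\mathcal K\mathbb I_B,\varphi),\qquad d(B,B'):=H(B\triangle B')^{1/2}.$$

Let $w$ be set-parametric Brownian motion, with covariance $H(B\cap B')$.

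PROPOSITION 5.1. *If $\varphi$ is regular, then under the null hypothesis $w_n\xrightarrow{d}w$ in $\ell^\infty(\mathcal B_0)$.*

By Lemma 2.1(i), this contains Proposition 6.2 of KK. By Lemma 2.1(ii), it also covers normalized quantile scores when $F$ satisfies (1.2).

We use the classical fact that $\xi_n(\mathbb I_B,\varphi)$, indexed by orthants, is asymptotically uniformly $d$-equicontinuous in probability. This is Donsker's theorem for the functions $\mathbb I_B(x)\varphi(y)$; see van der Vaart and Wellner (1996), Sections 2.5 and 2.6.

PROOF OF PROPOSITION 5.1. For $B\in\mathcal B_0$ we have $T\mathbb I_B(x)=\int_B\kappa(x,y)\,dH(y)$, where

$$\kappa(x,y):=\mathbb I\{z(y)\le z(x)\wedge c\}\,\dot\mu^T(x)\Gamma_{z(y)}^{-1}\dot\mu(y).$$

This kernel is bounded by a constant times $|\dot\mu(x)||\dot\mu(y)|$, so $\bar\kappa(x):=\|\kappa(x,\cdot)\|$ is in $L_2(H)$. The Cauchy–Schwarz inequality gives

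$$|T\mathbb I_B-T\mathbb I_{B'}|\le\bar\kappa\,d(B,B'), \tag{5.1}$$

$$|\xi_n(T\mathbb I_B,\varphi)-\xi_n(T\mathbb I_{B'},\varphi)|\le N_n\,d(B,B'), \tag{5.2}$$

where $N_n^2:=\int\xi_n^2(\kappa(\cdot,y),\varphi)\,dH(y)$ has mean $\|\bar\kappa\|^2$.

Partition each coordinate axis into finitely many points and open intervals, each interval having marginal probability at most $\delta^2/p$. Group the orthants according to the pieces that contain the coordinates of their vertices. Within a group, all differences $B\triangle B'$ lie in one set $Q$ with $H(Q)\le\delta^2$. Hence $(\mathcal B_0,d)$ is totally bounded. Also, by (5.1), within a group

$$|\mathcal K\mathbb I_B-\mathcal K\mathbb I_{B'}|\le\mathbb I_Q+\delta\bar\kappa.$$

So the class $\{\mathcal K\mathbb I_B\}$ is finitely bracketed. It is orthogonal to $\dot\mu$, and Proposition 2.1 yields, uniformly in $B$,

$$w_n(B)=\xi_n(\mathcal K\mathbb I_B,\varphi)+o_p(1)=\xi_n(\mathbb I_B,\varphi)-\xi_n(T\mathbb I_B,\varphi)+o_p(1).$$

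The finite-dimensional distributions converge to those of $w$ by the central limit theorem, since $\langle\mathcal K\mathbb I_B,\mathcal K\mathbb I_{B'}\rangle=H(B\cap B')$. Both processes on the right are asymptotically equicontinuous, the first by Donsker's theorem and the second by (5.2). On a totally bounded index set, these two properties imply weak convergence. $\square$

## 6. A counterexample and some remarks.

6.1. *The right tail.* Proposition 4.2 of KK asserts the limits of our Proposition 4.1 for every $\varphi\in\Phi$ whenever $\psi_f$ has bounded variation. Constants belong to $\Phi$, so the following disproves that assertion.

PROPOSITION 6.1. *Let $\mu(x,\vartheta)=\vartheta$. There are a mean zero $F$ satisfying* (1.2), *with $\psi_f$ of bounded variation and all $\Gamma_s$ nonsingular, and an estimator satisfying* (2.1), *such that $|\tilde\xi_n(1,\mathcal L1)|\to\infty$ in probability under the null hypothesis.*

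PROOF. For $k\ge1$ put $\eta_k:=e^{-k^2}$, and define

$$\chi:=2^{-k}\ \text{ on }[k,k+\eta_k^2),\qquad\chi:=\eta_k\ \text{ on }[k+\eta_k^2,k+1).$$

Let $\psi_f=\chi-1$ on $[1,\infty)$. On $(-\infty,1)$ let $\psi_f$ be a positive constant, chosen so that $F$ has mean zero. Then $\psi_f$ has bounded variation. It is constant on no right half-line, so every $\Gamma_s$ is nonsingular. On $[1,\infty)$ we have $f(y)\asymp e^{-y}$ and $1/2\le f/(1-F)\le1$.

Write $\mathcal L1=1-J_1-J_2\psi_f$, where $J_1$ and $J_2$ are continuous. Inverting $\Gamma_y$ gives, a.e.,

$$J_2'(y)=\frac{f(y)}{1-F(y)}\cdot\frac{\chi(y)-E[\chi(\varepsilon)\mid\varepsilon>y]}{\operatorname{Var}[\chi(\varepsilon)\mid\varepsilon>y]},\qquad y>1.$$

This is nonnegative on $[k,k+\eta_k^2)$, where $\chi(y)$ is the maximum of $\chi$ on $[y,\infty)$.

Let $y\in[k+\eta_k^2,k+1)$. Then $P(\varepsilon\ge k+1\mid\varepsilon>y)\ge e^{-1}$, and $E[\chi^j(\varepsilon)\mid\varepsilon\ge k+1]=o(\eta_k^j)$ for $j=1,2$. For large $k$, the second fraction therefore has numerator at least $\eta_k/3$ and denominator at most $\eta_k^2$. It follows that $J_2(k+1)\ge1/(7\eta_k)$ for large $k$. Since $\psi_f$ jumps by $2^{-k-1}-\eta_k$ at $k+1$, the function $\mathcal L1$ has a jump of size at least $e^{k^2/2}$ at every large integer $k$.

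Take $k=\lfloor(\log n)/4\rfloor$ and $I_n:=(\bar Y-n^{-1/2},\bar Y+n^{-1/2})$. For each fixed integer $j$, the interval $k+n^{-1/2}(j,j+1)$ has $F$-measure of order $n^{-3/4}$, so it contains some $\varepsilon_i$ with probability tending to one. Since $\sqrt n(\bar Y-\theta)=O_p(1)$, some $Y_i-k$ lies in $I_n$ with probability tending to one.

Almost surely, no two summands of $\vartheta\mapsto\xi_n(1,\mathcal L1;\vartheta)$ jump at the same point. With probability tending to one, this function thus has a jump in $I_n$ of size at least $n^{-1/2}e^{k^2/2}\to\infty$. It is bounded on $I_n$. Let $\tilde\theta$ be the first rational in $I_n$, in a fixed enumeration, at which its absolute value is at least half its supremum over the rationals in $I_n$. This estimator has the required properties. $\square$

6.2. *Rounded estimators.* Le Cam's device of rounding restores the whole range of indices. It also permits estimating $\theta$ in the kernel of $\mathcal K$. Let $\bar\theta$ be $\tilde\theta$ rounded to the lattice $n^{-1/2}\mathbb Z^q$. Write $\mathcal K_\vartheta$ and $\kappa_\vartheta$ for the operator and kernel built from $\dot\mu_\vartheta$. Set $\mathcal L\varphi=0$ at inadmissible points.

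PROPOSITION 6.2. (i) *Under* (1.2), *both limits of Proposition* 4.1 *hold for $\xi_n(\gamma,\mathcal L\varphi;\bar\theta)$, for all $\gamma\in L_2(H)$ and $\varphi\in L_2(F)$.*

(ii) *In Proposition* 5.1, *suppose also that $\vartheta\mapsto\dot\mu_\vartheta$ is $L_2(H)$-continuous at $\theta$. Then*

$$\sup_{B\in\mathcal B_0}|\tilde\xi_n(\mathcal K_{\bar\theta}\mathbb I_B,\varphi)-w_n(B)|=o_p(1).$$

PROOF. Outside an event of arbitrarily small probability, $\bar\theta$ takes boundedly many values. Passing to subsequences, we may therefore replace it in any $o_p(1)$ claim by nonrandom $\vartheta_n$ with $\sqrt n(\vartheta_n-\theta)\to v$.

(i) It suffices to prove the analogue of (4.2). Put $g:=\mathcal L\varphi$. Functions of bounded variation form a dense subspace of $L_2(F)$, so those orthogonal to $h$ are dense in $h^\perp$, which has finite codimension. Proposition 2.1 applies to each of them. A diagonal choice thus gives $g_n\to g$ in $L_2(F)$ with

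$$\xi_n(\gamma,g_n;\vartheta_n)-\xi_n(\gamma,g_n)=o_p(1).$$

Also $\xi_n(\gamma,g-g_n)\to0$ in mean square.

The variable $\xi_n(\gamma,g-g_n;\vartheta_n)$ is the same function of the pairs $(X_i,\varepsilon_i-\Delta_n(X_i))$, where $\Delta_n:=\mu(\cdot,\vartheta_n)-\mu(\cdot,\theta)$. These pairs have density $f(y+\Delta_n(x))$ with respect to $dH\,dy$. Under (1.2), the map $t\mapsto f^{1/2}(\cdot+t)$ is differentiable in $L_2(dy)$, with derivative $\psi_ff^{1/2}/2$ at 0 [Hájek (1972)]. Together with (2.2), this gives (4.1) with $a=\dot\mu^Tv\,\psi_f$. By contiguity, $\xi_n(\gamma,g-g_n;\vartheta_n)=o_p(1)$, and the claim follows.

(ii) The matrices $\Gamma_s$ built from $\dot\mu_{\vartheta_n}$ converge uniformly in $s$, and their inverses converge uniformly in $s\le c$. Hence $u_n(x):=\|\kappa_{\vartheta_n}(x,\cdot)-\kappa(x,\cdot)\|$ satisfies $\|u_n\|\to0$.

Put $\gamma_B:=(\mathcal K_{\vartheta_n}-\mathcal K)\mathbb I_B$, so that $|\gamma_B|\le u_n$. As in (5.2), $\sup_B|\xi_n(\gamma_B,\varphi)|$ is bounded by a variable with second moment $\|u_n\|^2$. In the notation of Section 2.3, with $g=\varphi$,

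$$\sup_{B,\ |v|\le k}|S_n(\gamma_B,v)|\le n^{-1/2}\sum_{i=1}^nu_n(X_i)\Omega_i.$$

The mean of the right-hand side is at most $2C\langle u_n,D_n\rangle\to0$. $\square$

REMARK 6.1. Part (ii) is a variant of the supplementary Proposition 6.3 of KK, which puts the unrounded estimator in the kernel and is argued by chaining. We do not prove that statement. With rounding, continuity at one point replaces their conditions (6.5) and (6.6).
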